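\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}\newtheorem{rmk}{Remark}

\def\eps{\varepsilon}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\P{\mathcal{P}}
\def\N{\mathbb{N}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title[Separators and small hereditary properties]{The separator threshold for small hereditary properties of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A property of graphs is small if it contains at most $n!\,c^n$ labelled graphs on $n$ vertices. Dvo\v{r}\'ak and Norine proved that a hereditary property with separators of order $O(n/(\log n\log\log n)^2)$ is small, while their example of a property that is not small has separators larger than $n/\log n$. We close this gap, showing that the critical power of the logarithm is $2$. For every function $\omega \to \infty$ we construct a monotone property of subcubic graphs which has separators of order $\omega(n)\,n/(\log n)^2$ and is not small.

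For graphs of bounded degree we show that the threshold is exact: separators of order $O(n/(\log n)^2)$ force a hereditary property to be small. We also prove that, for $1<b<2$, the largest speed compatible with separators of order $O(n/(\log n)^b)$ is $n!\,2^{\Theta(n(\log n)^{2-b})}$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The aim of this paper is to find out how small the separators of a hereditary property of graphs must be in order to force it to have only exponentially many members. We begin with the definitions. Graphs are finite and simple unless we call them multigraphs, a graph is \emph{subcubic} if its maximum degree is at most $3$, and all logarithms are to base $2$.

A \emph{property} of graphs is a collection of graphs closed under isomorphism. It is \emph{hereditary} if it is closed under taking induced subgraphs, and \emph{monotone} if it is closed under taking arbitrary subgraphs. We write $\P_n$ for the set of graphs in $\P$ with vertex set $[n]=\{1,\dots,n\}$. The function $n\mapsto|\P_n|$ is the (labelled) \emph{speed} of $\P$, and $\P$ is \emph{small} if $|\P_n|\le n!\,c^n$ for some constant $c$ and every $n$.

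A \emph{separation} of a graph $G$ on $n$ vertices is a pair of sets $(A,B)$ such that $A\cup B=V(G)$ and no edge joins $A\setminus B$ to $B\setminus A$. Its \emph{order} is $|A\cap B|$, and it is \emph{balanced} if $A\setminus B$ and $B\setminus A$ each have at most $2n/3$ vertices. We say that $\P$ has \emph{separators of order $s(n)$} if, for all sufficiently large $n$, every graph in $\P_n$ has a balanced separation of order at most $s(n)$.

The possible speeds of hereditary properties were studied by Scheinerman and Zito~\cite{SZ} and by Balogh, Bollob\'as and Weinreich~\cite{BBW}, and many natural properties have since been shown to be small. Norine, Seymour, Thomas and Wollan~\cite{NSTW} proved this for all proper minor-closed properties. The analogous theorem for permutations is due to Klazar~\cite{Klaz} and Marcus and Tardos~\cite{MT}. Blandford, Blelloch and Kash~\cite{BBK} showed that graphs with hereditary separators of order $O(n^{1-\eps})$ can be stored in $O(n)$ bits. Dvo\v{r}\'ak and Norine~\cite{DN} went much further, in the course of their work on classes of bounded expansion.

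\begin{thma}
A hereditary property of graphs with separators of order $O\big(n/(\log n\log\log n)^2\big)$ is small.
\end{thma}

In the other direction, they showed that one obtains a property that is not small by subdividing the edges of all cubic graphs slightly fewer than $\log n$ times. Since most cubic graphs are expanders, this property has separators larger than $n/\log n$. We know of no earlier example with separators of order $O(n/(\log n)^{1+\eps})$ for any $\eps>0$, so the critical power of $\log n$ could have been anything between $1$ and $2$. Our main result shows that it is $2$.

\begin{thm}\label{main}
Let $\omega:\N\to(0,\infty)$ be any function tending to infinity. There is a monotone property $\P$ of subcubic graphs with separators of order
$$\omega(n)\,\frac{n}{(\log n)^2}$$
such that $(|\P_n|/n!)^{1/n}\to\infty$. In particular, $\P$ is not small.
\end{thm}

When the degrees are bounded, we can also remove the factor $(\log\log n)^2$ from Theorem A.

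\begin{thm}\label{bounded}
A hereditary property of graphs of bounded maximum degree with separators of order $O\big(n/(\log n)^2\big)$ is small.
\end{thm}

Together these two theorems locate the threshold exactly.

\begin{cor}\label{threshold}
Let $\Delta\ge3$, and let $\omega:\N\to(0,\infty)$ be non-decreasing. The following statements are equivalent.
\begin{enumerate}
\item[$(i)$] Every hereditary property of graphs of maximum degree at most $\Delta$ with separators of order $\omega(n)\,n/(\log n)^2$ is small.
\item[$(ii)$] The function $\omega$ is bounded.
\end{enumerate}
\end{cor}

Our construction also gives the largest possible speed above the threshold, with no assumption on the degrees.

\begin{thm}\label{speed}
Let $1<b<2$. If $\P$ is a hereditary property of graphs with separators of order $O(n/(\log n)^b)$, then
$$|\P_n|\:\le\: n!\,2^{O(n(\log n)^{2-b})}.$$
This is best possible: some monotone property of subcubic graphs with such separators has speed at least $n!\,2^{n(\log n)^{2-b}/12}$ for all large $n$.
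\end{thm}

At $b=1$ the separators hardly restrict the speed at all. There are $n^{(3/2+o(1))n}$ subcubic graphs on $[n]$, and we can retain almost all of this exponent.

\begin{thm}\label{almostall}
For every $\eps>0$ there is a monotone property $\P$ of subcubic graphs with separators of order $O(n/\log n)$ such that $|\P_n|\ge n^{(3/2-\eps)n}$ for all large $n$.
\end{thm}

We shall deduce Theorem~\ref{bounded} from the following counting theorem, which does not mention separators.

\begin{thm}\label{shatter}
Let $\P$ be a monotone property of graphs, and let $C>0$. Suppose that for every $G\in\P$ and every $s\ge2$, one can delete at most $C\,e(G)/\log s$ edges from $G$ so that each remaining component has at most $s$ vertices. Then $\P$ contains $2^{O(n)}$ non-isomorphic graphs on $n$ vertices, and so $\P$ is small.
\end{thm}

The proof of Theorem~\ref{shatter} follows the counting scheme of Klazar~\cite{Klaz}: we map each object to a smaller one of the same kind, and show that the map has only exponentially large fibres. Here the smaller object is found by deleting long subdivided edges whose ends are cheap to describe.

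The construction has three ingredients, each of which has been used before for other purposes. Moshkovitz and Shapira~\cite{MS} used subgraphs of the hypercube to obtain graphs of large average degree in which every subgraph on $h$ vertices has a separator of order $O(h(\log\log h)^2/\log h)$. Arzhantseva, Guentner and \v{S}pakula~\cite{AGS} and Ostrovskii~\cite{Ost} used mod $2$ covers to embed graphs of large girth in $\ell_1$. Lifts of a fixed graph were studied as a source of random graphs by Amit and Linial~\cite{AL}. What we add is a local condition on a map to the hypercube which forces small separators in all subgraphs and is inherited by all lifts.

We have not been able to remove the degree bound from Theorem~\ref{bounded}, although we expect it to be unnecessary.

\begin{conj}\label{general}
Every hereditary property of graphs with separators of order $O\big(n/(\log n)^2\big)$ is small.
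\end{conj}

\begin{rmk}
Lemma~\ref{upper} below shows that such a property has speed at most $n!\,(\log n)^{O(n)}$. Thus for arbitrary degrees, separators of order $O(n/(\log n)^b)$ force a hereditary property to be small if $b>2$, they do not if $b<2$, and only the case $b=2$ remains undecided.
\end{rmk}

The sections are arranged as follows. In Section~\ref{S:known} we state the two classical results that we need, and prove the upper bound in Theorem~\ref{speed}. In Section~\ref{S:stretched} we introduce the local condition mentioned above. In Section~\ref{S:lifts} we count lifts and their subdivisions, and prove Theorems~\ref{main}, \ref{speed} and~\ref{almostall}. Finally, in Section~\ref{S:bounded} we prove Theorems~\ref{shatter} and~\ref{bounded}.

\section{Classical results and the Dvo\v{r}\'ak--Norine bound}\label{S:known}

The first result that we need is due to Erd\H{o}s and Sachs~\cite{ES}.

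\begin{thmb}
For every $g\ge3$ there is a cubic graph of girth at least $g$ with fewer than $2^{g+1}$ vertices.
\end{thmb}

It will be convenient to bound the treewidth $\tw(G)$ of our graphs, and then to apply the following theorem of Robertson and Seymour~\cite{RS}.

\begin{thmc}
Every graph $G$ has a balanced separation of order at most $\tw(G)+1$.
\end{thmc}

We shall use only elementary facts about treewidth. Forests have treewidth at most $1$, subdividing an edge does not increase the treewidth, the treewidth of a graph is the maximum over its blocks, and $\tw(G)\le|X|+\tw(G-X)$ for every $X\subset V(G)$.

The next lemma contains the upper bound in Theorem~\ref{speed}. It is proved by the same recursion over separations as Theorem A, and we include the argument for completeness.

\begin{lemma}\label{upper}
Let $b>1$, and let $\P$ be a hereditary property of graphs with separators of order $O(n/(\log n)^b)$. Then, for $n\ge2$,
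$$\log\frac{|\P_n|}{n!}\:\le\: O\Big(n\sum_{j\le\log n}j^{1-b}\Big).$$
\end{lemma}

\begin{proof}
Let $\P$ have separators of order $s(n)=cn/(\log n)^b$. Let $f_i$ be the least non-negative number such that $|\P_n|\le n!\,2^{f_in}$ whenever $1\le n\le(4/3)^i$. Suppose that $i$ is large and $(4/3)^{i-1}<n\le(4/3)^i$, so that $1\le s(n)\le n/12$.

Each $G\in\P_n$ has a balanced separation $(A,B)$ of order $\sigma\le s(n)$, and is determined by $G[A]$ and $G[B]$. The sizes $p=|A|$ and $q=|B|$ lie between $n/3$ and $3n/4$. For given $p$ and $q$ we have $\sigma=p+q-n$, and the number of such graphs is at most
$$\frac{n!}{(p-\sigma)!\,(q-\sigma)!\,\sigma!}\;p!\,q!\,2^{f_{i-1}(p+q)}\:\le\: n!\,n^{2\sigma}\,2^{f_{i-1}(n+\sigma)}.$$
There are at most $n^2\le n^{2s(n)}$ pairs $(p,q)$, and $\log n\le i$. Hence
$$f_i\:\le\:(1+\delta_i)f_{i-1}+4i\,\delta_i,$$
where $\delta_i=O(i^{-b})$ is the maximum of $s(n)/n$ over our range of $n$. Since $b>1$, the product $\prod_i(1+\delta_i)$ converges. It follows that $f_i=O(\sum_{j\le i}j^{1-b})$, and taking $i=\Theta(\log n)$ proves the lemma.
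\end{proof}

\section{Stretched graphs}\label{S:stretched}

Throughout this section and the next, $\ell$ is a positive multiple of $8$ and
$$d=2^{16}\ell.$$
For $x,y\in\{0,1\}^d$ we write $|x-y|$ for the number of coordinates in which $x$ and $y$ differ. A walk $v_0v_1\dots v_\ell$ is \emph{non-backtracking} if $v_{i-1}\ne v_{i+1}$ for $0<i<\ell$.

Call a graph $G$ \emph{$\ell$-stretched} if there is a map $\varphi:V(G)\to\{0,1\}^d$ such that
\begin{enumerate}
\item[$(a)$] $|\varphi(u)-\varphi(v)|\le1$ for every edge $uv$, and
\item[$(b)$] $|\varphi(v_0)-\varphi(v_\ell)|\ge\ell/2$ for every non-backtracking walk $v_0v_1\dots v_\ell$.
\end{enumerate}
Clearly every subgraph of an $\ell$-stretched graph is $\ell$-stretched. Note that $\varphi$ need not be injective, and that $G$ may be arbitrarily large compared with $\ell$.

We first show that stretched graphs have small treewidth. If the image of $G$ is spread out, then we cut along a coordinate of the cube. If it is concentrated, then we cut along a sphere, the inside of which is a forest.

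\begin{lemma}\label{tw}
If $G$ is an $\ell$-stretched subcubic graph on $n$ vertices, then
$$\tw(G)\:\le\:1+\frac{2^{28}n}{\ell}.$$
\end{lemma}

\begin{proof}
Set $\gamma=2^{-22}$. We claim that there is a set $X$ of at most $48n/\ell$ vertices such that each component of $G-X$ is a tree or has at most $(1-\gamma)n$ vertices. The lemma follows from this by induction on $n$, since $2^{28}\gamma\ge48$, and so
$$\tw(G)\:\le\:\frac{48n}{\ell}+1+\frac{2^{28}(1-\gamma)n}{\ell}\:\le\:1+\frac{2^{28}n}{\ell}.$$
To prove the claim, let $\varphi$ be as in the definition, and consider two cases.

\medskip
\noindent\underline{Case 1}: For some vertex $u$, at least $n/2$ vertices $v$ satisfy $|\varphi(u)-\varphi(v)|\le\ell/8$.

Write $r(v)=|\varphi(u)-\varphi(v)|$. There are $\ell/8$ integers $\rho$ with $\ell/8<\rho\le\ell/4$, so for one of them the set $X=\{v:r(v)=\rho\}$ has at most $8n/\ell$ elements. By $(a)$, no edge joins the set $I=\{v:r(v)<\rho\}$ to the set $\{v:r(v)>\rho\}$, and the latter has at most $n/2$ elements.

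Any two vertices of $I$ have images at distance less than $\ell/2$. By $(b)$, the graph $G[I]$ therefore has no non-backtracking walk of length $\ell$. A cycle contains non-backtracking walks of every length, so $G[I]$ is a forest, as required.

\medskip
\noindent\underline{Case 2}: For every vertex $u$, more than $n/2$ vertices $v$ satisfy $|\varphi(u)-\varphi(v)|>\ell/8$.

The $i$th coordinate of $\varphi$ splits $V(G)$ into two classes. Let $b_i\le n/2$ be the size of the smaller one. Summing over ordered pairs of vertices, we have
$$\frac{n^2\ell}{16}\:\le\:\sum_{u,v}|\varphi(u)-\varphi(v)|\:=\:\sum_{i=1}^d2b_i(n-b_i)\:\le\:2n\sum_{i=1}^db_i,$$
so $\sum_ib_i\ge n\ell/32$. The coordinates with $b_i<\gamma n$ contribute at most $\gamma nd=n\ell/64$ to this sum. Hence at least $\ell/32$ coordinates satisfy $b_i\ge\gamma n$.

There are at most $3n/2$ edges, and by $(a)$ each edge changes at most one coordinate. So some coordinate $i$ with $b_i\ge\gamma n$ is changed by at most $48n/\ell$ edges. Let $X$ contain one end of each of these edges. The $i$th coordinate is constant on each component of $G-X$, so each component has at most $(1-\gamma)n$ vertices.
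\end{proof}

Next we show that there are stretched cubic graphs whose order is only exponential in $\ell$. A \emph{covering map} from a graph $G$ to a graph $B$ is a map $\psi:V(G)\to V(B)$ which sends the neighbours of each vertex $v$ bijectively onto the neighbours of $\psi(v)$. Such a map takes non-backtracking walks to non-backtracking walks.

\begin{lemma}\label{base}
There is a connected $\ell$-stretched cubic graph with at most $2^{2d}$ vertices.
\end{lemma}

\begin{proof}
By Theorem B there is a cubic graph $\Gamma$ of girth greater than $\ell$ with fewer than $2^{\ell+2}$ vertices. It has fewer than $2^{\ell+2}\cdot3\cdot2^{\ell-1}<2^{2\ell+3}$ paths with $\ell$ edges.

Give each edge $e$ of $\Gamma$ a colour $c(e)\in[d]$, independently and uniformly at random. If a path with $\ell$ edges receives fewer than $3\ell/4$ colours, then at least $\ell/4$ of its edges repeat the colour of an earlier edge. This has probability at most
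$$\binom{\ell}{\ell/4}\Big(\frac{\ell}{d}\Big)^{\ell/4}\:\le\:2^{\ell}\cdot2^{-4\ell}\:=\:2^{-3\ell}.$$
Since $2^{2\ell+3}\cdot2^{-3\ell}<1$, we may fix a colouring in which every path with $\ell$ edges receives at least $3\ell/4$ colours. On each such path, at least $2\cdot(3\ell/4)-\ell=\ell/2$ colours appear exactly once.

Now define a graph on $V(\Gamma)\times\{0,1\}^d$ by joining $(u,x)$ to $(v,y)$ if $uv\in E(\Gamma)$ and $x$ and $y$ differ in precisely the coordinate $c(uv)$. This graph is cubic, and the first projection is a covering map to $\Gamma$. Let $\varphi$ be the second projection, which clearly satisfies $(a)$.

A non-backtracking walk of length $\ell$ projects to a non-backtracking walk in $\Gamma$, and this is a path because $\Gamma$ has girth greater than $\ell$. The value of $\varphi$ at the two ends of the walk differs in every coordinate that appears exactly once as a colour on this path, so $(b)$ holds too. The graph has at most $2^{\ell+2+d}\le2^{2d}$ vertices, and any one of its components will do.
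\end{proof}

\section{Lifts and subdivisions}\label{S:lifts}

If $\psi$ is a covering map from $G$ to an $\ell$-stretched graph, then $G$ is $\ell$-stretched as well, as we see by composing $\varphi$ with $\psi$. So the single graph of Lemma~\ref{base} gives rise to a great many stretched graphs.

\begin{lemma}\label{lifts}
Let $B$ be a connected cubic graph on $\beta$ vertices, let $m\in\N$, and set $N=m\beta$. At least $N!\,(m/400)^{N/2}$ cubic graphs on $[N]$ have a covering map to $B$.
\end{lemma}

\begin{proof}
We count pairs $(G,\psi)$, where $G$ is a graph on $[N]$ and $\psi$ is a covering map from $G$ to $B$ whose fibres all have size $m$. There are $N!/(m!)^\beta$ choices for the map $\psi$. The graph $G$ is then given by an arbitrary perfect matching between the two fibres above each of the $3\beta/2$ edges of $B$. So the number of pairs is
$$N!\,(m!)^{\beta/2}\:\ge\:N!\,(m/e)^{N/2}.$$

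Now fix a graph $G$ which occurs in some pair. As $B$ is connected, each component of $G$ is mapped onto $B$, so $G$ has at most $m$ components. A covering map is determined by the image of one chosen vertex in each component, together with one of at most $3!$ bijections between neighbourhoods at each vertex. Thus $G$ occurs in at most $\beta^m6^N\le12^N$ pairs. Since $144e<400$, the lemma follows.
\end{proof}

We now subdivide the edges of these graphs. Replacing each edge by a path of length $t$ divides by about $t$ both the treewidth per vertex and the amount of information per vertex.

\begin{lemma}\label{family}
Let $0<\eps\le1/6$. There is a constant $C(\eps)\ge1$ such that, for every sufficiently large $n$ and every integer $t$ with $1\le t\le\log n$, there is a family $\F=\F(n,t,\eps)$ of subcubic graphs on $[n]$ satisfying
\begin{enumerate}
\item[$(i)$] $|\F|\ge n!\,n^{(1-3\eps)n/(3t-1)}$, and
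\item[$(ii)$] every subgraph $H$ of a member of $\F$ has a balanced separation of order at most
$$2+\frac{C(\eps)\,|V(H)|}{t\log n}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=8\lfloor2^{-20}\eps\log n\rfloor$. Then $2d\le\eps\log n$, and $\ell\ge2^{-18}\eps\log n$ since $n$ is large. Lemma~\ref{base} gives a connected $\ell$-stretched cubic graph $B$ on $\beta\le n^\eps$ vertices. Let $N=m\beta$ be the largest multiple of $\beta$ such that $N(3t-1)/2\le n$. For large $n$ we have
$$N\:\ge\:(1-\eps)\,\frac{2n}{3t-1}\qquad\textup{and}\qquad m\:\ge\:400\,n^{1-2\eps}.$$

Let $\F$ consist of all graphs on $[n]$ which are obtained from an $\ell$-stretched cubic graph on $N$ vertices by replacing each edge with a path of length at least $t$.

To prove $(i)$, choose $N$ elements of $[n]$, and place on them one of the graphs counted in Lemma~\ref{lifts}. Replace each edge by a path of length $t$, which brings the number of vertices to $N(3t-1)/2\le n$. Then lengthen the path replacing the lexicographically first edge until there are exactly $n$ vertices. Finally, label the new vertices in any of the $(n-N)!$ possible ways. Different choices give different members of $\F$, since the cubic graph is recovered by suppressing the vertices of degree $2$. Hence
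$$|\F|\:\ge\:\binom nN(n-N)!\,N!\,\Big(\frac m{400}\Big)^{N/2}\:\ge\:n!\,n^{(1-2\eps)N/2}\:\ge\:n!\,n^{(1-3\eps)n/(3t-1)}.$$

To prove $(ii)$, let $H$ be a subgraph, with $h$ vertices, of a member of $\F$, and let $G$ be the underlying cubic graph. Let $G'$ be the subgraph of $G$ formed by those edges whose whole path lies in $H$. Since $H$ has at most $3h/2$ edges, $G'$ has at most $3h/(2t)$ edges, and hence at most $3h/t$ vertices. Every cycle of $H$ lies in the subdivision of $G'$. So by Lemma~\ref{tw},
$$\tw(H)\:\le\:\max\{1,\tw(G')\}\:\le\:1+\frac{3\cdot2^{28}h}{t\ell}.$$
By Theorem C, statement $(ii)$ holds with $C(\eps)=3\cdot2^{46}/\eps$.
\end{proof}

Our three lower bounds now come from three choices of $t=t(n)$. In each case we let $\P$ consist of all graphs isomorphic to a subgraph of a member of $\F(n,t(n),\eps)$ for some sufficiently large $n$. This is a monotone property of subcubic graphs, and a graph in $\P_h$ can only come from a family with $n\ge h$. Note that when $\eps=1/6$, part $(i)$ of the lemma gives
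\begin{equation}\label{count}
|\P_n|\:\ge\:n!\,2^{n\log n/(6t)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $\omega(n)$ by the minimum of $\log n$ and $\inf_{m\ge n}\omega(m)$, we may assume that $\omega$ is non-decreasing and that $\omega(n)\le\log n$. Let $\eps=1/6$ and $C=C(1/6)$, and set
$$h_0(n)=\big\lceil2^{\sqrt{\log n}}\big\rceil,\qquad\kappa(n)=\frac{\omega(h_0(n))}{2C},\qquad t(n)=\Big\lceil\frac{\log n}{\kappa(n)}\Big\rceil.$$
Then $\kappa(n)\to\infty$. For large $n$ we have $C\kappa(n)\le\log n$, and so
$$1\:\le\:t(n)\:\le\:\frac{2\log n}{\kappa(n)}\:\le\:\log n.$$
By~\eqref{count} we have $|\P_n|\ge n!\,2^{n\kappa(n)/12}$, and hence $(|\P_n|/n!)^{1/n}\to\infty$.

Now let $H\in\P_h$, with $h\ge2$, come from the family with parameter $n\ge h$. By Lemma~\ref{family} it has a balanced separation of order at most
$$2+\frac{C\kappa(n)\,h}{(\log n)^2}.$$
If $h\ge h_0(n)$, then $C\kappa(n)\le\omega(h)/2$, so the second term is at most $\omega(h)h/(2(\log h)^2)$. If $h<h_0(n)$, then $(\log h)^2\le\log n$, so the second term is at most $h/\log n\le h/(\log h)^2$. In both cases the order is at most $\omega(h)h/(\log h)^2$, provided that $h$ is large.
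\end{proof}

\begin{proof}[Proof of Theorem~\ref{speed}]
The upper bound follows from Lemma~\ref{upper}. For the lower bound, take $\eps=1/6$ and $t(n)=\lceil(\log n)^{b-1}\rceil\le2(\log n)^{b-1}$. By Lemma~\ref{family}, every graph in $\P_h$ has a balanced separation of order at most $2+C(1/6)\,h/(\log h)^b$. By~\eqref{count}, $|\P_n|\ge n!\,2^{n(\log n)^{2-b}/12}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{almostall}]
We may assume that $\eps\le1/3$. Apply Lemma~\ref{family} with $t(n)=1$, and with $\eps/2$ in place of $\eps$. The resulting property has separators of order $O(n/\log n)$, and for large $n$ its speed is at least $n!\,n^{(1/2-3\eps/4)n}\ge n^{(3/2-\eps)n}$.
\end{proof}

\begin{rmk}
The two logarithms in Theorem~\ref{main} have different sources. One comes from subdividing, as in the example of Dvo\v{r}\'ak and Norine. The other comes from the cube, and Theorem~\ref{almostall} says that it can be had at almost no cost in speed.
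\end{rmk}

\section{Properties of bounded degree}\label{S:bounded}

In this section we prove Theorem~\ref{shatter}, and deduce Theorem~\ref{bounded} from it. We shall work with multigraphs, in which loops and parallel edges are allowed, and a loop contributes $2$ to the degree of its vertex.

The \emph{core} of a multigraph is obtained by repeatedly deleting vertices of degree at most $1$. Its \emph{kernel} is obtained from the core by discarding the components that are cycles, and then suppressing all vertices of degree $2$. Thus the kernel is either empty or has minimum degree at least $3$. Passing to the kernel loses little information.

\begin{lemma}\label{kernel}
Let $K$ be a multigraph and let $k\in\N$. Up to isomorphism, at most $8^k$ multigraphs with at most $k$ vertices and at most $k$ edges have kernel $K$.
\end{lemma}

\begin{proof}
Fix an order on the edges of $K$. The core is determined by listing the lengths of the paths that replace these edges, followed by the lengths of the cycle components. This is a sequence of positive integers with sum at most $k$, and there are $2^k$ such sequences.

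Now fix an order on the vertices of the core. The multigraph is determined by listing the rooted trees attached at these vertices, followed by the tree components, rooted arbitrarily. This is a sequence of rooted trees with at most $k$ vertices in total, and there are at most $4^k$ such sequences.
\end{proof}

Let $\P$ and $C$ be as in Theorem~\ref{shatter}. For each integer $m\ge0$, let $\K(m)$ be the set of isomorphism classes of multigraphs of minimum degree at least $3$ which have a subdivision in $\P$ with at most $m$ edges. We include the empty multigraph in every $\K(m)$.

The following lemma is the main step. Its proof finds a set of edges of roughly equal length, each of which can be deleted and then restored using a number of bits proportional to that length.

\begin{lemma}\label{recursion}
There is a constant $c=c(C)$ such that, for every $m\in\N$,
$$|\K(m)|\:\le\:1+\sum_{\lambda=1}^m2^{c\lambda}\,|\K(m-\lambda)|.$$
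\end{lemma}

\begin{proof}
Let $K\in\K(m)$ be non-empty, with $k$ edges, and so with at most $2k/3$ vertices. Fix a subdivision $G\in\P$ of $K$ with at most $m$ edges, and let $w(e)$ be the length of the path of $G$ which replaces the edge $e$. Say that $e$ has \emph{class} $j\ge1$ if $2^{j-1}\le w(e)<2^j$. For $j\ge0$, let $K_j$ be the spanning subgraph of $K$ formed by the edges of class at most $j$. Finally, set $M=\lceil12C\rceil$ and $s_j=2^{M2^j}$.

\medskip
\noindent\underline{Claim 1}: There are sets $Z_j\subset E(K_j)$, for $j\ge1$, such that every component of $K_j-Z_j$ has at most $s_j$ vertices, and $\sum_j|Z_j|\le k/6$.

\medskip
The part of $G$ which subdivides $K_j$ lies in $\P$, because $\P$ is monotone. Apply the hypothesis of Theorem~\ref{shatter} to it with $s=s_j$, and let $Z_j$ be the set of edges of $K_j$ whose paths contain a deleted edge. Then the components of $K_j-Z_j$ have at most $s_j$ vertices, and
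$$|Z_j|\:\le\:\frac{C}{M2^j}\sum_{e\in E(K_j)}w(e).$$
An edge $e$ of class $i$ satisfies $\sum_{j\ge i}w(e)2^{-j}<2$. Summing over $j$, we obtain $\sum_j|Z_j|\le2Ck/M\le k/6$, which proves Claim 1.

\medskip
\noindent\underline{Claim 2}: There are an integer $j\ge1$ and a set $X$ of at least $k/(12j^2)$ edges of class $j$ in $K_j-Z_j$, such that deleting $X$ from $K_j-Z_j$ does not change the vertex sets of its components.

\medskip
Write $\nu(H)$ for the cyclomatic number of a multigraph $H$, that is, the number of edges outside a maximal spanning forest. Deleting an edge decreases $\nu$ by $0$ or $1$. Starting from $K_{j-1}-Z_j$, add the edges of class $j$ in $K_j-Z_j$ one at a time, and let $X_j$ be the set of those whose ends are already connected when they are added. Deleting $X_j$ does not change the vertex sets of the components of $K_j-Z_j$, and
$$|X_j|\:=\:\nu(K_j-Z_j)-\nu(K_{j-1}-Z_j)\:\ge\:\nu(K_j)-\nu(K_{j-1})-|Z_j|.$$
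Now $\nu(K_0)=0$ and $\nu(K)\ge k-2k/3=k/3$, so by Claim 1 we have $\sum_j|X_j|\ge k/6$. Since $\sum_jj^{-2}<2$, some $j$ satisfies $|X_j|\ge k/(12j^2)$. This proves Claim 2.

\medskip
Fix $j$ and $X$ as in Claim 2, and put $x=|X|$ and $\lambda=2^{j-1}x\ge1$. Since $2^{j-1}/j^2\ge4/9$ for every $j\ge1$, we have
\begin{equation}\label{klambda}
k\:\le\:27\lambda.
\end{equation}
Let $K^*$ be the kernel of $K-X$. The paths which replace the edges of $X$ have total length at least $\lambda$, and what remains of $G$ when their edges are removed contains a subdivision of $K^*$. Hence $\lambda\le m$ and $K^*\in\K(m-\lambda)$.

It remains to bound the number of multigraphs $K$ that give rise to a fixed pair $(\lambda,K^*)$. We can recover $K$, up to isomorphism, by making the following choices in turn.
\begin{enumerate}
\item[$(i)$] Choose $k$ and $j$, which also determine $x$. By~\eqref{klambda}, and since $j\le\lambda$, there are at most $27\lambda^2\le2^{7\lambda}$ choices.
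\item[$(ii)$] Choose the isomorphism class of $K-X$, and fix a representative of it. By Lemma~\ref{kernel} there are at most $8^k$ choices.
\item[$(iii)$] Choose which of its edges belong to $K_j-Z_j-X$. There are at most $2^k$ choices. By Claim 2, we now know the vertex sets of the components of $K_j-Z_j$.
\item[$(iv)$] Choose how many edges of $X$ lie in each of these components. There are at most $k$ components and $x\le k$, so there are at most $4^k$ choices.
\item[$(v)$] Choose the ends of each edge of $X$ inside its component. By Claim 1 there are at most $s_j^{2x}=2^{4M\lambda}$ choices.
\end{enumerate}
By~\eqref{klambda}, the total number of choices is at most
$$2^{7\lambda+6k+4M\lambda}\:\le\:2^{(4M+169)\lambda}.$$
Summing over $\lambda$ and $K^*$, and adding $1$ for the empty multigraph, we obtain the lemma with $c=4M+169$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shatter}]
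We have $|\K(0)|=1$. By Lemma~\ref{recursion} and induction on $m$,
$$|\K(m)|\:\le\:1+2^{(c+1)m}\sum_{\lambda=1}^m2^{-\lambda}\:\le\:2^{(c+1)m}.$$

Now fix an integer $s\ge2$ with $C/\log s\le1/2$, and let $G\in\P_n$. At least half of the edges of $G$ remain after it has been broken into components with at most $s$ vertices, so $e(G)\le sn$. Since $\P$ is monotone, the kernel of $G$ lies in $\K(sn)$. By Lemma~\ref{kernel}, the graphs in $\P_n$ therefore fall into at most
$$8^{sn}\,|\K(sn)|\:\le\:2^{(c+4)sn}$$
isomorphism classes. Each class contains at most $n!$ graphs on $[n]$, so $\P$ is small.
\end{proof}

To deduce Theorem~\ref{bounded}, we remove separators repeatedly, as in the work of Lipton and Tarjan~\cite{LT}.

\begin{proof}[Proof of Theorem~\ref{bounded}]
Let $\P$ be a hereditary property of graphs of maximum degree at most $\Delta$, with separators of order $O(n/(\log n)^2)$. Deleting edges does not spoil a separation, so we may replace $\P$ by its monotone closure. Choose a constant $a$ such that, for every $h\ge2$, every graph in $\P_h$ has a balanced separation of order at most $ah/(\log h)^2$.

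Let $G\in\P$ and $s\ge2$. We verify the hypothesis of Theorem~\ref{shatter}, and in doing so we may assume that $G$ has no isolated vertices, so that $|V(G)|\le2e(G)$. As long as some component has $h>s$ vertices, take a balanced separation $(A,B)$ of it of order at most $ah/(\log h)^2$. Delete $A\cap B$, and charge $a/(\log h)^2$ to each vertex of the component.

Each time that a vertex is charged and survives, the size of its component is multiplied by at most $2/3$. Since $\log(3/2)>1/2$, the total charge on any vertex is at most
$$\sum_{i\ge0}\frac{a}{(\log s+i/2)^2}\:\le\:\frac{3a}{\log s}.$$
The number of deleted vertices is at most the sum of all the charges, and so at most $6a\,e(G)/\log s$. Removing from $G$ the edges that meet these vertices leaves only components with at most $s$ vertices. Hence Theorem~\ref{shatter} applies with $C=6a\Delta$, and $\P$ is small.
\end{proof}

Corollary~\ref{threshold} follows at once. If $\omega$ is bounded then Theorem~\ref{bounded} applies, and if it is not then $\omega\to\infty$ and Theorem~\ref{main} applies.

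\begin{thebibliography}{99}

\bibitem{AL} A. Amit and N. Linial, Random graph coverings I: General theory and graph connectivity, \emph{Combinatorica} \textbf{22} (2002), 1--18.

\bibitem{AGS} G. Arzhantseva, E. Guentner and J. \v{S}pakula, Coarse non-amenability and coarse embeddings, \emph{Geom. Funct. Anal.} \textbf{22} (2012), 22--36.

\bibitem{BBW} J. Balogh, B. Bollob\'as and D. Weinreich, The speed of hereditary properties of graphs, \emph{J. Combin. Theory Ser. B} \textbf{79} (2000), 131--156.

\bibitem{BBK} D. K. Blandford, G. E. Blelloch and I. A. Kash, Compact representations of separable graphs, in \emph{Proc. 14th ACM--SIAM Symposium on Discrete Algorithms} (2003), 679--688.

\bibitem{DN} Z. Dvo\v{r}\'ak and S. Norine, Small graph classes and bounded expansion, \emph{J. Combin. Theory Ser. B} \textbf{100} (2010), 171--175.

\bibitem{ES} P. Erd\H{o}s and H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} \textbf{12} (1963), 251--257.

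\bibitem{Klaz} M. Klazar, The F\"uredi--Hajnal conjecture implies the Stanley--Wilf conjecture, in \emph{Formal Power Series and Algebraic Combinatorics}, Springer, Berlin (2000), 250--255.

\bibitem{LT} R. J. Lipton and R. E. Tarjan, Applications of a planar separator theorem, \emph{SIAM J. Comput.} \textbf{9} (1980), 615--627.

\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} \textbf{107} (2004), 153--160.

\bibitem{MS} G. Moshkovitz and A. Shapira, Decomposing a graph into expanding subgraphs, \emph{Random Structures Algorithms} \textbf{52} (2018), 158--178.

\bibitem{NSTW} S. Norine, P. Seymour, R. Thomas and P. Wollan, Proper minor-closed families are small, \emph{J. Combin. Theory Ser. B} \textbf{96} (2006), 754--757.

\bibitem{Ost} M. I. Ostrovskii, Low-distortion embeddings of graphs with large girth, \emph{J. Funct. Anal.} \textbf{262} (2012), 3548--3555.

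\bibitem{RS} N. Robertson and P. D. Seymour, Graph minors II: Algorithmic aspects of tree-width, \emph{J. Algorithms} \textbf{7} (1986), 309--322.

\bibitem{SZ} E. R. Scheinerman and J. Zito, On the size of hereditary classes of graphs, \emph{J. Combin. Theory Ser. B} \textbf{61} (1994), 16--39.

\end{thebibliography}

\end{document}
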